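# Resonant macroscopic quantum tunneling of two weakly coupled condensates in a tilted double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study macroscopic quantum tunneling (MQT) between the self-trapped states of a two-mode Bose Josephson junction, with or without a tilt. For weak hopping, resonances occur when the tilt is an integer multiple of the on-site interaction. We prove that they stay in place at any hopping for which a thick barrier separates the two states. The detuning at integer tilt is exponentially small even in comparison with the tunnel splitting, although the states are not mirror images. We obtain the avoided crossing of every such pair in closed form. The relative error is $O(\Lambda^{-2})$, where $\Lambda$ measures the barrier action, uniformly in particle number, coupling, tilt and level index. For a macroscopic barrier and $N$ atoms this is $O(N^{-2})$. The result contains the instanton formula of the symmetric junction together with an explicit $1/N$ correction. We also prove that the $\pi$-oscillation does not decay by MQT in this model.

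## I. Introduction

Two weakly linked condensates form a Bose Josephson junction (BJJ). Its mean-field dynamics includes $\pi$-oscillations at weak interaction and macroscopic self-trapped (MST) states at strong interaction [1], and both have been observed [2]. Kerkdyk and Sinha [3] analyzed these states with the effective potential of a large spin [4]. They gave an instanton formula for the splitting of the highest pair of MST states in a symmetric junction, and they predicted a decay of the $\pi$-oscillation by MQT.

The symmetric splitting has been studied extensively. Its leading large-$N$ form is known from spin tunneling [4,5]. Pudlik et al. [6] obtained it from the Bohr–Sommerfeld rule of Graefe and Korsch [7], and higher WKB orders for symmetric wells were considered in [8]. Recently Ren and Wu [9] treated the symmetric effective potential with Heun connection formulas and exact WKB. They derived weak-hopping expansions of the splitting and the first quantum correction to the action integrals.

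Less is known about a tilted junction. At weak hopping its resonances and their splittings follow from perturbation theory [10–12]. Work on molecular magnets noticed that the resonances do not move in low orders of that theory [11]. Exact degeneracies at evenly spaced bias fields are known for biaxial spins [13], but they require a transverse anisotropy that is absent here. The difficulty at general hopping is that a resonance is exponentially narrow. An error of any power of $1/N$ in the levels of the two wells exceeds its width, so no finite order of WKB can decide whether tunneling occurs at a given tilt.

In this work we settle that question. We combine real-axis connection formulas with the exact behavior of the wave functions under an imaginary translation. This locates each resonance to a small fraction of its width and leads to the main result, Eq. (27). To our knowledge, the exponentially accurate location, the uniform second-order error bound and the explicit correction in Eq. (31) are new.

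Several tools are borrowed: Volterra estimates [14], higher-order comparison equations [15] and Furry's factor [16]. The relation between the two action integrals follows the idea of [17], and the discriminant form of the first quantum correction is familiar from other genus-one problems [18].

Section II introduces the model, and Sec. III sets up the effective potential. Subsection A treats the $\pi$-oscillation, and subsection B constructs the levels of the two wells. Subsection C locates the resonance and derives the splitting, which subsection D evaluates explicitly. Section IV is a summary.

## II. The model and its self-trapped states

We take $N$ bosons on two sites with energy offset $2\varepsilon\tilde U$,

$$H=-\tilde J(a_1^\dagger a_2+a_2^\dagger a_1)+\frac{\tilde U}{2}\sum_{i=1,2}\hat n_i(\hat n_i-1)-\varepsilon\tilde U(\hat n_1-\hat n_2).\tag{1}$$

In terms of a Schwinger spin $S=N/2$, and up to a constant,

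$$H=-JS_x+\frac U2(S_z-\varepsilon)^2,\qquad J=2\tilde J>0,\quad U=2\tilde U>0.\tag{2}$$

The attractive case follows by reversing the spectrum. We write $\alpha=US/J$, $g=J/U$ and $s=(N+1)/2$.

For $\varepsilon=0$ and $\alpha<1$, the classical energy has one maximum, at relative phase $\pi$. For $\alpha>1$ it has two, which carry the MST orbits. Both survive a sufficiently small tilt.

At $J=0$ the states $S_z=S-k$ and $S_z=-S+l$ are degenerate when $2\varepsilon=l-k$. They differ by the transfer of $p=N-k-l$ atoms. Their splitting in lowest order is [10–12]

$$\Delta E^{\rm pt}_{kl}=\frac{Ug^{p}}{[(p-1)!]^2}\sqrt{\frac{(N-k)!\,(N-l)!}{k!\,l!}}.\tag{3}$$

We follow this pair to general $J$. The case studied in [3] is $k=l=0$.

## III. Effective potential and macroscopic quantum tunneling

We first recall the mapping of [4]. A rotation about $z$ turns $2H/U$ into $(S_z-\varepsilon)^2+2gS_x$. On the functions $e^{my}/\sqrt{(S+m)!(S-m)!}$ one has $S_z=\partial_y$ and $2S_x=2S\cosh y-2\sinh y\,\partial_y$. An eigenvector with components $c_m$ therefore gives a function

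$$\chi(y)=e^{-g\cosh y}\sum_{m=-S}^{S}\frac{c_m\,e^{(m-\varepsilon)y}}{\sqrt{(S+m)!(S-m)!}}$$

that solves $\chi''=Q\chi$, with

$$Q=\frac{g^2}{2}\cosh2y-g(s-\varepsilon)e^{y}-g(s+\varepsilon)e^{-y}-\lambda,\qquad \lambda=\frac{g^2}{2}-\frac{2E}{U}.\tag{4}$$

Two properties of these functions will be used.

* They are square integrable and have at most $N$ real zeros. By Sturm's theorem, the levels $E_0>\dots>E_N$ of $H$ correspond to the lowest $N+1$ eigenvalues $\lambda_0<\dots<\lambda_N$ on the real line.
* They are entire and satisfy
$$\chi(y+2\pi i)=\omega\chi(y),\qquad \omega=e^{2\pi i(S-\varepsilon)}.\tag{5}$$

We consider energies at which $Q$ has four real zeros $y_1<y_2<y_3<y_4$. Then

$$Q=4g^2\prod_{j=1}^4\sinh\frac{y-y_j}{2}.\tag{6}$$

Put $y_m=(y_2+y_3)/2$ and $Q_m=Q(y_m)$, and define the actions

$$a_L=\frac1\pi\int_{y_1}^{y_2}\!\sqrt{-Q}\,dy,\quad a_R=\frac1\pi\int_{y_3}^{y_4}\!\sqrt{-Q}\,dy,\quad b=\int_{y_2}^{y_3}\!\sqrt Q\,dy,\quad \sigma=\frac1{2\pi i}\int_{y_m}^{y_m+2\pi i}\!\sqrt Q\,dy.\tag{7}$$

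Moving the last contour to ${\rm Re}\,y\to\pm\infty$ gives

$$a_R=s-\varepsilon-\sigma,\qquad a_L=s+\varepsilon-\sigma.\tag{8}$$

We write $a=(a_L+a_R)/2$ and $\Omega=d\lambda/da$. Thus $U\Omega/2$ is the oscillation frequency, which is the same in both wells. Pairing the factors $(1,4)$ and $(2,3)$ in Eq. (6) shows that ${\rm Re}\,Q\ge Q_m$ on the line ${\rm Re}\,y=y_m$. Hence $\sigma\ge\sqrt{Q_m}$.

**Assumptions for subsections B–D.** Take integers $k,l\ge0$, and set

$$\nu=\frac{k+l+1}{2},\qquad \delta=2\varepsilon-(l-k).$$

We assume that $a(\bar\lambda)=\nu$ at an energy $\bar\lambda$ with four real turning points. At this energy define

$$\ell_0=\min(1,y_3-y_2),\qquad \Lambda=\ell_0\sqrt{Q_m},\qquad \mathcal L=\ln(N+1)+y_3-y_2.$$

We require

$$\Lambda\ge C_0\mathcal L^2,\qquad |\delta|\le1/\Lambda,\tag{9}$$

where $C_0$ is a large absolute constant. All constants implied by $O$, $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

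Since $p=2\sigma\ge2\Lambda$, we have $k+l+1\le N$ and $\Lambda\le N$. A macroscopic barrier has $\Lambda\asymp N$. For the highest symmetric pair near the critical coupling, $\Lambda\asymp N(\alpha-1)^{3/2}$.

### A. Stability of the $\pi$-oscillation

Let $\varepsilon=0$ and $\alpha<1$. The operator $\mathcal N=S+S_x$ counts the atoms outside the mode with phase $\pi$. Write $n(t)=\langle\mathcal N\rangle_t$. We have

$$H=JS-J\mathcal N+\tfrac U2S_z^2,\qquad S_y^2+S_z^2=S+2S\mathcal N-\mathcal N^2.$$

Energy conservation and $0\le S_z^2\le S+2S\mathcal N$ give, for every initial state and all times,

$$n(t)\le\frac{n(0)+\alpha/2}{1-\alpha}.$$

The bound improves for the coherent state $\mathcal N=0$. Put $X=\langle S_z^2\rangle/S$ and $Y=\langle S_y^2\rangle/S$. Energy conservation gives $X=\frac12+2n/\alpha$. The Hamiltonian conserves the parity of $\mathcal N$, so $\langle\mathcal N^2\rangle\ge2n$ and $Y\le1+2n-X-2n/S$. The uncertainty relation gives $XY\ge\frac14(1-n/S)^2\ge\frac14-\frac n{2S}$. Since $X\ge\frac12$, these imply $X(1+2n-X)\ge\frac14$, that is,

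$$n(t)\le\frac{\alpha^2}{4(1-\alpha)}\qquad\text{for all }N\text{ and all }t.\tag{10}$$

The mean number of atoms that leave the $\pi$ mode thus stays bounded. This excludes the collective decay proposed in [3].

That proposal rests on a local minimum of the phase potential [19], which exists for $g>s$ and lies at energy $Js$. However, $Q=(g\cosh y-s)^2-(s^2+g^2-2E/U)$ must be negative somewhere at an eigenvalue. For $g>s$ this forces $E<Js$. Every physical level lies below the bottom of that local well.

### B. Energy spectrum

#### 1. Patches and paths

At $\lambda=\bar\lambda$, let $Z(y)=\int_{y_2}^y\sqrt Q\,dy$, and measure the length of a path by $\int|dZ|$. For $|{\rm Im}\,y|\le\pi$ we use three functions:

* $\ell(y)=\min(1,|y-y_1|,\dots,|y-y_4|)$;
* $d(y)$, the least length of a straight segment from $y$ to a turning point;
* $\vartheta(y)=e^{-\min({\rm Re}\,y-y_2,\;y_3-{\rm Re}\,y)}$ if $y_2<{\rm Re}\,y<y_3$, and $\vartheta=1$ otherwise.

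Equation (6) gives

$$|Q|\asymp g^2\prod_je^{|{\rm Re}\,y-y_j|/2}\min(1,|y-y_j|),\qquad |Q^{(n)}/Q|\lesssim\vartheta\,\ell^{-n}\quad(1\le n\le4).\tag{11}$$

The factor $\vartheta$ appears because the limits $\pm1$ in $Q'/Q=\frac12\sum_j\coth\frac{y-y_j}2$ cancel in the barrier. The product of exponentials in Eq. (11) is constant in the barrier and grows exponentially outside it. In particular, $b\asymp\Lambda(1+y_3-y_2)$.

Integrate to the nearest turning point when $\ell<1$, and to the nearer end of the barrier when $\ell=1$. This gives $d^2\lesssim\ell^2|Q|/\vartheta$. Wherever $d\gtrsim\Lambda$, it follows that

$$\ell^2|Q|\gtrsim\Lambda^2,\qquad |Q|\gtrsim\begin{cases}Q_m,&y_3-y_2\ge1,\\ Q_m\,d/\Lambda,&y_3-y_2<1.\end{cases}\tag{12}$$

For the last case, use $|Q|\gtrsim d^2/\ell^2$ if $\ell\le\ell_0$. If $\ell\ge\ell_0$, take its geometric mean with $|Q|\gtrsim Q_m\ell^2/\ell_0^2$. The latter follows by pairing the two factors of each well in Eq. (11).

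Fix a small constant $c$. We call a well *shallow* if its width is at most $c^2\ell_0$, and cover it by one patch of radius $\varrho=c\ell_0$. Otherwise we call it *deep*. We then use a patch of radius $c^3\ell_0$ at its inner turning point and one of radius $c\min(1,\text{width})$ at its outer turning point.

In the coordinate $x=(y-\text{centre})/\varrho$, the equation reads $h^2\psi_{xx}=F\psi$. By Eq. (6), $h$ can be chosen so that $F$ is within $O(c)$ of $x^2$ (shallow) or $\pm x$ (deep) on the complex disc $|x|\le4$. Patches adjoining the barrier have $h\asymp1/\Lambda$, and the others have $h\lesssim1/\Lambda$. We take $c$ so small that each patch covers at most $b/100$ of the barrier action. Each patch contributes $\asymp h\varrho^2$ to $1/\Omega=\frac1{2\pi}\int_{\rm well}|Q|^{-1/2}dy$, so $\Omega\lesssim Q_m/\Lambda$.

We need two kinds of paths. The first are the real intervals outside the patches, where $d\gtrsim\Lambda$. We denote the one in the barrier by $I$.

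The second go around the cylinder $y\sim y+2\pi i$. In the strip $0\le{\rm Im}\,y\le\pi$, the function ${\rm Im}\,Z$ is bounded above. It is nonpositive on the lower edge and equals $\pi\sigma$ on the upper edge. A level curve of ${\rm Re}\,Z$ starting at $y\in I$ has increasing ${\rm Im}\,Z$, so it ends on the upper edge. Reflection extends it to a path $\mathcal C$ from $y$ to $y+2\pi i$.

All turning points have ${\rm Re}\,Z\in\{0,b\}$ and ${\rm Im}\,Z\le0$. Hence $d\gtrsim\Lambda+{\rm Im}\,Z$ on the lower half of $\mathcal C$. The length of $\mathcal C$ is $2\pi\sigma\le\pi N$, and it is $O(\Lambda)$ when $y_3-y_2\ge1$.

With these paths and patches fixed, we let $\lambda$ vary in two complex discs. The *large disc* is $|\lambda-\bar\lambda|\le c'Q_m$, with $c'$ small enough to preserve the above estimates on the paths and the closeness of $F$ to its model. The *small disc* is $|\lambda-\bar\lambda|\le\Omega/\mathcal L$.

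#### 2. Solutions along the paths

Let

$$P=\sqrt Q+P_1,\qquad P_1=\frac{Q''}{48Q^{3/2}}+\frac5{48}\Big(\frac{Q'}{Q^{3/2}}\Big)'.$$

The functions $P^{-1/2}e^{\pm\int P}$ solve $\psi''=(Q+\mathcal R)\psi$. The terms of $\mathcal R$ with two derivatives cancel, so Eqs. (11) and (12) give $|P_1/\sqrt Q|\lesssim d^{-2}$ and $|\mathcal R/Q|\lesssim\Lambda^{-2}d^{-2}$. On every path, therefore,

$$\int|P_1\,dy|\lesssim\Lambda^{-1},\qquad\int|\mathcal R\,dy/P|\lesssim\Lambda^{-3}.\tag{13}$$

On $I$ and $\mathcal C$, Eq. (12) gives $\int|dy/\sqrt Q|\lesssim\mathcal L\Lambda/Q_m$. In the wells this integral is $O(1/\Omega)$. Thus, throughout the small disc, ${\rm Re}\int P$ is monotone on each path up to a bounded amount.

The usual Volterra iteration [14] now converges. It yields exact solutions, analytic in $\lambda$, for which $\psi$ and $\psi'/P$ equal their WKB values with relative error $O(\Lambda^{-3})$. On $I$ we call them

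$$\psi_\pm=P^{-1/2}\exp\Big(\pm\int_{y_0}^yP\Big)\,[1+O(\Lambda^{-3})],\qquad Z(y_0)=b/2.\tag{14}$$

An integral of $P$ ending at a turning point will mean half the loop integral around that point. Replacing $\sqrt Q$ by $P$ in Eq. (7) gives

$$A_{L,R}=a_{L,R}+a_1,\qquad B=b+b_1,\qquad \sigma-a_1.$$

The same correction $a_1$ occurs three times because $P_1\to0$ as ${\rm Re}\,y\to\pm\infty$. We put $A=a+a_1$.

On the large disc $a_1=O(1/\Lambda)$, by Eq. (13) on $\mathcal C$. Also, $\Omega$ changes there by a small relative amount, since $1/\Omega=-\partial_\lambda\sigma$ and $\int_{\mathcal C}|Q|^{-3/2}|dy|\lesssim\Lambda/Q_m^2$. By Cauchy's estimate, each derivative $\partial_a$ of a function analytic on the large disc gains a factor $1/\Lambda$. In particular,

$$A'(\lambda)=\frac{1+O(\Lambda^{-2})}{\Omega(\bar\lambda)}\qquad\text{for }|\lambda-\bar\lambda|\lesssim\Omega/\Lambda.\tag{15}$$

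#### 3. Passage through the patches

Reflect $x$ if necessary, and let $f(\zeta)=\zeta$ or $\zeta^2-\tau$. For any fixed $M$, there are $\tau$ near $0$ and an analytic $\zeta(x)$ near $x$ such that

$$f(\zeta)\zeta'^2-\tfrac12h^2\{\zeta,x\}=F+O(h^{2M})\qquad(|x|\le3).\tag{16}$$

Here $\{\cdot,\cdot\}$ is the Schwarzian derivative.

To see this, linearize $f(\zeta)\zeta'^2$ at $\zeta=x$, $\tau=0$. In the first case the linearization sends $x^j$ to $(2j+1)x^j$. In the second it sends $x^j$ to $(2j+2)x^{j+1}$, and $\tau$ supplies the constant term. It is invertible when $\zeta'$ and $F$ are normed by their absolutely convergent Taylor series. The inverse function theorem thus solves Eq. (16) at $h=0$, analytically in $F$. Iterating with $F+\frac12h^2\{\zeta,x\}$ on shrinking discs gains $h^2$ at each step.

If $h^2w''=fw$, then $\zeta'^{-1/2}w(\zeta)$ solves our equation with $F$ changed by $O(h^{2M})$. To bound the effect of this change, write $\bar F$ for $F$ at $\bar\lambda$. On the small disc $|F-\bar F|\lesssim h$. With $\beta=(|\bar F|+h)^{1/2}$, the quantity $\mathcal E=\beta|\psi|^2+h^2|\psi'|^2/\beta$ obeys

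$$|\mathcal E'|/\mathcal E\le\frac2h\sqrt{\max(\bar F,0)}+\frac{|\beta'|+C}{\beta}.$$

The propagator is therefore at most $h^{-C'}\exp\big(h^{-1}\int\sqrt{\max(\bar F,0)}\,dx\big)$, with $C'$ independent of $M$. The decaying Airy and Weber functions grow inward by this same exponential, up to powers of $h$. For the Weber function this follows from Stirling's formula for its data at the origin. By Duhamel's formula, the error up to and within the allowed region is an arbitrarily high power of $h$, relative to the local amplitude.

The match to the WKB solutions is made at $|x|=2$. It produces a factor $1+O(\Lambda^{-3})$ and an admixture of the opposite WKB solution. That admixture is exponentially small in $1/h$ by $|x|=1$, and the propagator bound keeps it negligible further in.

It remains to identify the phases. The full WKB series is the unique formal solution of $P^2-\frac12\{\int P,y\}=Q$ that begins with $\sqrt Q$. By the chain rule for the Schwarzian, $P\,dy$ agrees with the corresponding form of the model equation, order by order in $h$.

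Consider the right well. Let $\phi\sim P^{-1/2}\exp(-\int_{y_4}^yP)$ be the solution decaying at $+\infty$, and put $B_R=\int_{y_0}^{y_3}P$ and $\eta=\mathcal L\Lambda^{-3}$.

*Deep well.* The Airy connection formula continues $\phi$ and $e^{-B_R}\psi_+$ into the well as $2\tilde P^{-1/2}[\cos(\int\tilde P-\pi/4)+O(\eta)]$. Here $\tilde P=\pm iP$ is positive at real energies, and the phases are measured from $y_4$ and $y_3$ respectively.

*Shallow well.* With $t=\sqrt{2/h}\,\zeta$ and $\hat A=\tau/2h$, the model is $w''=(t^2/4-\hat A)w$. Integration of $P\,dy$ around the well gives $\hat A=A_R+O(h^3)$. Through two WKB orders, the model integral from the turning point is

$$\Phi(t)+\tfrac12\Big(\hat A\ln\hat A-\hat A-\frac1{24\hat A}\Big),\qquad \Phi=\frac{t^2}4-\hat A\ln t+o(1)\quad(t\to\infty).$$

At the patch edge $\Phi$ is analytic in $\tau$ near $0$, so its expansion in $h$ has a uniform remainder. Equating the first two orders gives

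$$\Phi=\int_{y_4}^yP-\tfrac12\Sigma_R+O(\eta),\qquad\Sigma_R=A_R\ln a_R-a_R-\frac1{24a_R},\tag{17}$$

and likewise at $y_3$. The Weber function satisfies $D_\mu(t)\sim t^\mu e^{-t^2/4}$. Hence $\phi$ and $e^{-B_R}\psi_+$ equal $\sqrt2\,e^{-\Sigma_R/2}(dt/dy)^{-1/2}D_{\hat A-1/2}(\pm t)$, up to factors $1+O(\eta)$.

Using the Wronskian $W[D_\mu(t),D_\mu(-t)]=\sqrt{2\pi}/\Gamma(-\mu)$, we find in both cases

$$W[\psi_+,\phi]=-\frac{4e^{B_R}}{\mathcal G_R}\,[\cos\pi A_R+O(\eta)],\qquad \mathcal G_R=\begin{cases}1,&\text{deep},\\ \sqrt{2\pi}\,e^{\Sigma_R}/\Gamma(A_R+\frac12),&\text{shallow}.\end{cases}\tag{18}$$

#### 4. The two levels

Write $\phi_R=(-1)^ke^{B_R}\phi=u_R\psi_++v_R\psi_-$, and set $K=e^{b/100}$. On the small disc,

$$v_R=-\frac{2e^{2B_R}}{\mathcal G_R}\,[\sin\pi(A_R-k-\tfrac12)+O(\eta)],\qquad u_R=O(K^3).\tag{19}$$

The first relation is Eq. (18). The second follows by evaluating $W[\psi_-,\phi_R]$ at the right end of $I$ with the propagator bound. Note that $|e^{2B_R}/\mathcal G_R|\asymp e^{b}$.

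Thus $v_R$ has one simple real zero $\lambda_R$, within $O(\Omega/\Lambda)$ of $\bar\lambda$, where $A_R=k+\frac12+O(\eta)$. We call it the level of the right well. At $\lambda_R$, the cosine or $D_k$ approximation shows that $u_R=1+O(\eta)$ and that $\phi_R$ has $k$ zeros to the right of $y_0$. In the same way, $\phi_L=u_L\psi_-+v_L\psi_+$ defines a level $\lambda_L$ with $l$ zeros.

The eigenvalue condition is $v_Rv_L=u_Ru_L$. On the small disc with its radius halved, it takes the form

$$(\lambda-\lambda_R)(\lambda-\lambda_L)=T(\lambda),\qquad T=O(\Omega^2K^6e^{-2b}),\tag{20}$$

with $T$ analytic. By Rouché's theorem there are exactly two roots.

To label them, use the Prüfer angles at $y_0$, defined by $\cot\theta_{R,L}=\mp\phi'_{R,L}/(\sqrt Q\,\phi_{R,L})$ with $Q$ taken at $\bar\lambda$. The eigenvalue $\lambda_n$ has $\theta_R+\theta_L=(n+1)\pi$. At $\lambda_R$ the angle $\theta_R$ is close to $(k+\frac34)\pi$. At both ends of the real diameter $v_R$ dominates $u_R$, so $\theta_R$ runs from about $(k+\frac14)\pi$ to $(k+\frac54)\pi$. The same holds on the left. The roots are therefore $\lambda_{k+l}$ and $\lambda_{k+l+1}$. Since $k+l+1\le N$, both are levels of the junction.

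### C. Energy splitting and resonant tunneling between MST states

So far $\lambda_R-\lambda_L$ is known only to $O(\eta\Omega)$, which is far larger than the splitting. We now use Eq. (5).

Continue $\psi_+$ along the path $\mathcal C$ through the left end of $I$, and $\psi_-$ along the one through the right end. Each returns with its initial data multiplied by $e^{\pm\int_{\mathcal C}P}$, with relative error $O(\Lambda^{-3})$. Decomposing these data at the starting point gives

$$\psi_\pm(y+2\pi i)=\mu_\pm\psi_\pm(y)+\kappa_\pm\psi_\mp(y),\qquad \mu_+=e^{2\pi i(s-A)+O(\Lambda^{-3})},\quad\kappa_\pm=O(K^2e^{-b}).\tag{21}$$

Translation preserves the Wronskian, so $\mu_+\mu_-=1+O(K^4e^{-2b})$.

The coefficient of $\psi_+$ in $\phi_R(y+2\pi i)-\omega\phi_R(y)$ is

$$\Xi(\lambda)=u_R(\mu_+-\omega)+v_R\kappa_-.$$

It is analytic and $O(K^3)$ on the small disc. By Eq. (5), it vanishes *exactly* at both $\lambda_{k+l}$ and $\lambda_{k+l+1}$. Dividing out these zeros and applying the maximum principle gives

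$$|\Xi(\lambda_R)|\lesssim K^3\mathcal L^2\,\frac{|\lambda_R-\lambda_{k+l}|\,|\lambda_R-\lambda_{k+l+1}|}{\Omega^2}.$$

The same argument applied to Eq. (20) shows that the product in the numerator is $\asymp|T(\lambda_R)|$. Hence $\Xi(\lambda_R)=O(K^{10}e^{-2b})=O(e^{-3b/2})$.

At $\lambda_R$ we have $v_R=0$ and $u_R=1+O(\eta)$. Therefore $\mu_+(\lambda_R)=\omega+O(e^{-3b/2})$, and in the same way $\mu_-(\lambda_L)=\omega+O(e^{-3b/2})$. Since $\omega^2=e^{-2\pi i\delta}$,

$$\mu_+(\lambda_R)/\mu_+(\lambda_L)=e^{-2\pi i\delta}+O(e^{-3b/2}).$$

Between the two levels, Eqs. (15) and (21) and Cauchy's estimate give $\partial_\lambda\ln\mu_+=-2\pi i[1+O(\Lambda^{-2})]/\Omega$. We conclude that

$$\lambda_R-\lambda_L=\Omega\delta\,[1+O(\Lambda^{-2})]+O(\Omega e^{-3b/2}).\tag{22}$$

At integer tilt, the detuning is thus exponentially smaller than the tunneling scale $\Omega e^{-b}$.

We next solve Eq. (20). If $|\lambda_R-\lambda_L|\ge\Omega e^{-b/2}$, then $T$ is negligible and the gap is $\Omega|\delta|[1+O(\Lambda^{-2})]$.

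Otherwise both roots lie within $O(\Omega e^{-b/2})$ of $\lambda_R$ and $\lambda_L$, and there $u_{R,L}=1+O(\eta)$. Differentiating the error in Eq. (19) costs a factor $\mathcal L$, and $\eta\mathcal L\lesssim\Lambda^{-2}$ by Eq. (9). The gap is then $\sqrt{\Omega^2\delta^2+\Delta_*^2}\,[1+O(\Lambda^{-2})]$, where

$$\Delta_*=\frac{\sqrt{\mathcal G_L\mathcal G_R}}{\pi A'}\,e^{-b-b_1}\Big|_{\lambda=\lambda_R}.\tag{23}$$

At this point $a+a_1=\nu+O(\eta)$. Introduce Furry's factor [16],

$$G_k=\frac{\sqrt{2\pi}}{k!}\Big(\frac{k+1/2}{e}\Big)^{k+1/2}.$$

For both kinds of well, $\mathcal G_R=G_k\,e^{-1/(24a_R)}[1+O(\Lambda^{-2})]$. For a shallow well, this holds because $(k+\frac12)\ln a_R-a_R$ is stationary at $a_R=k+\frac12$. For a deep well $a_R\gtrsim\Lambda$, and it is Stirling's formula.

It remains to eliminate $a_1$ and $b_1$. Let a dot denote $g\,\partial_g$ at fixed $\lambda,s,\varepsilon$, and put

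$$\mathcal D=\prod_jQ'(y_j),\qquad e_j=\frac{Q''(y_j)}{Q'(y_j)^2},\qquad \Upsilon=\sum_je_j\coth\frac{y-y_j}2.$$

The function $\Theta=Q''/Q+\Upsilon'Q+\frac12\Upsilon Q'$ has no poles, so it is a Laurent polynomial in $e^y$. Expanding it at $y\to\pm\infty$, and averaging the two expressions for its constant term, gives

$$\Theta=\tfrac12\dot Q\sum_je_j+4-\tfrac12\sum_je_j\dot Q(y_j).$$

On the other hand, $\partial_\lambda\ln\mathcal D=\sum_je_j$ and $(\ln\mathcal D)\dot{}=8-\sum_je_j\dot Q(y_j)$. The $8$ is the sum of the residues of $\dot Q'/Q$. Since $\Theta/\sqrt Q=Q''Q^{-3/2}+(\Upsilon\sqrt Q)'$, integration yields

$$48\,b_1=\dot b\,\partial_\lambda\ln\mathcal D-(\ln\mathcal D)\dot{}\;\partial_\lambda b,\tag{24}$$

and the same relation between $a_1$ and $a$.

The form $\partial_\lambda\sqrt Q\,dy$ is holomorphic on the elliptic curve of $Q$. The form $g\partial_g\sqrt Q\,dy$ has double poles without residues at $e^y=0,\infty$. Their leading coefficients there are proportional to $1/g$ and $g$. By Riemann's bilinear relation, the determinant of their periods is a numerical constant. As $g\to0$ one has $\partial_\lambda a\to1/(2\sigma)$, $\dot b\to-2\sigma$ and $\dot a\,\partial_\lambda b\to0$. Hence

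$$\dot b\,\partial_\lambda a-\dot a\,\partial_\lambda b=-1.\tag{25}$$

Equations (24) and (25) give $b_1=a_1\partial_ab-\frac1{48}\partial_a\ln\mathcal D$. With the factors $e^{-1/(48a_{L,R})}$ included, the exponent in Eq. (23) becomes $-(b+a_1\partial_ab)+\rho$, where

$$\rho=\frac1{48}\,\partial_a\ln\frac{\mathcal D}{a_La_R}=\frac1{48}\Big[\Omega\sum_{j=1}^4\frac{Q''(y_j)}{Q'(y_j)^2}-\frac1{a_L}-\frac1{a_R}\Big].\tag{26}$$

Finally we move from $\lambda_R$ to $\bar\lambda$. Subtract $\frac12(a_j\ln a_j-a_j)$ from $b$ for each shallow well. By the leading order of Eq. (17), the rest is analytic on the large disc, with $a$-derivative $O(\mathcal L)$. Thus $\partial_ab=O(\mathcal L)$ and $\partial_a^2b=O(1)$. Taylor's formula gives

$$(b+a_1\partial_ab)(\lambda_R)=b(\bar\lambda)+O(\Lambda^{-2}).$$

Similarly, divide $\mathcal D$ by $a_j$ for each shallow well. By Eq. (16) at $h=0$, the quotient is analytic and nearly constant on the large disc. Thus $\rho=O(\Lambda^{-1})$ and $\partial_a\rho=O(\Lambda^{-2})$. Together with Eq. (15), this proves the main result.

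*Under the assumptions (9), with $\Omega$, $b$ and $\rho$ evaluated at $a(\bar\lambda)=(k+l+1)/2$,*

$$\boxed{\;E_{k+l}-E_{k+l+1}=\frac{U\Omega}{2}\sqrt{(2\varepsilon-l+k)^2+\frac{G_kG_l}{\pi^2}\,e^{-2b+2\rho}}\;\big[1+O(\Lambda^{-2})\big].\;}\tag{27}$$

*The error constant is independent of $N$, $J/U$, $\varepsilon$, $k$ and $l$.*

This is an avoided crossing centred at the integer tilt $2\varepsilon=l-k$. The tilt may be of order $N$. For example, $k=0$ and $l\propto N$ describes tunneling from the bottom of a metastable well into a highly excited state of the other well.

### D. Explicit forms of the splitting

Let $\Delta E_{kl}$ be the gap at $2\varepsilon=l-k$. Equation (25) says that $g\,db/dg=-\Omega$ at fixed $a$. The barrier therefore stays open as $g$ decreases to zero.

In that limit each well becomes a Morse well, and $\Omega\to p$. The barrier integral is then elementary: $b-b_0\to0$, with

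$$b_0=p\ln\frac{p^2}g-p+\frac12\sum_{j=L,R}\big[a_j\ln a_j-(a_j+p)\ln(a_j+p)\big].$$

Consequently

$$b=b_0-\int_0^g(\Omega-p)\,\frac{dg'}{g'}.\tag{28}$$

In the same limit $\mathcal D\propto p^4\prod_ja_j(a_j+p)$, so $\rho(0)=-\frac1{6p}-\frac1{48}\sum_j(a_j+p)^{-1}$. Stirling's series for $(N-k)!$, $(N-l)!$ and $(p-1)!$ now turns Eq. (27) into

$$\Delta E_{kl}=\Delta E^{\rm pt}_{kl}\;\frac\Omega p\,\exp\Big[\int_0^g(\Omega-p)\frac{dg'}{g'}+\rho(g)-\rho(0)\Big]\,[1+O(\Lambda^{-2})].\tag{29}$$

The oscillation frequency and the algebraic term $\rho$ thus carry the perturbative formula (3) to every coupling allowed by Eq. (9).

Now fix $k$, $l$ and $\gamma=s/g=\alpha(1+1/N)>1$, and let $N\to\infty$. Error constants may now depend on these three numbers. Put $w=\sqrt{s^2-g^2}$ and write

$$Q=(g\cosh y-s)^2+2\varepsilon g\sinh y-\tilde\lambda.$$

At $\varepsilon=0$,

$$\frac1\Omega=\frac1{2\pi}\int_0^\pi\big[(s-\tilde\lambda^{1/2}\cos\theta)^2-g^2\big]^{-1/2}d\theta.$$

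Series inversion gives the pure powers of $\nu$ in

$$\tilde\lambda=2w\nu-\frac{(2s^2+g^2)\nu^2-g^2\varepsilon^2}{2w^2}-\frac{g^2(16s^2+g^2)\nu^3-g^2(8s^2+g^2)\nu\varepsilon^2}{8w^5}+\dots$$

The other two terms are fixed by evenness in $\varepsilon$ and by the value at $\nu=\varepsilon$. There $a_R=0$, so $\tilde\lambda$ equals the minimum of the right well, $2w\varepsilon-s^2\varepsilon^2/w^2-s^2g^2\varepsilon^3/w^5+\dots$

Inserting $\Omega=\partial_\nu\tilde\lambda$ in Eq. (28) gives

$$\sqrt{G_kG_l}\,e^{-b}=\sqrt{\frac{2\pi}{k!\,l!}}\Big(\frac{8w^3}{g^2}\Big)^{\nu}\Big(\frac g{s+w}\Big)^{2s}\exp\Big[2w-\frac{\nu^2(17s^2-3w^2)-\varepsilon^2(3s^2-w^2)}{8w^3}+O(s^{-2})\Big].$$

At $\varepsilon=0$ one has $\mathcal D=16\tilde\lambda^2[(s-g)^2-\tilde\lambda][(s+g)^2-\tilde\lambda]$. Since $\rho$ is analytic in $(\nu,\varepsilon)$ at the origin, $\rho=-(19s^2-9w^2)/(96w^3)+O(s^{-2})$.

In terms of the imbalance $q=\sqrt{1-\gamma^{-2}}$, we obtain

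$$\Delta E_{kl}=J\gamma q\sqrt{\frac2{\pi\,k!\,l!}}\;(8s\gamma^2q^3)^{\nu}\Big[\frac{e^{q}}{\gamma(1+q)}\Big]^{N+1}\Big[1-\frac{C_{kl}}{sq^3}+O(N^{-2})\Big],\tag{30}$$

$$C_{kl}=\frac{17-3q^2}8\,\nu^2+\frac{3-q^2}2\,\nu+\frac{19-9q^2}{96}-\frac{3-q^2}{32}\,(l-k)^2.\tag{31}$$

For the highest pair of the symmetric junction this reads

$$\Delta E_{00}=4J\sqrt{\frac s{\pi\gamma}}\;\frac{(\gamma^2-1)^{5/4}\,e^{2sq}}{\big(\gamma+\sqrt{\gamma^2-1}\big)^{2s}}\Big[1-\frac{71-21q^2}{24(N+1)q^3}+O(N^{-2})\Big].\tag{32}$$

The leading factor is the instanton result [4,5]. Compared with the expression in [3], the power of $\gamma^2-1$ is $5/4$ instead of $2$, and $(s,\gamma)$ replace $(S,\alpha)$.

Two limits check the correction. At $q=1$, Eq. (31) reproduces the Stirling expansion of Eq. (3). As $q\to0$, the instanton action is $S_0=\frac23sq^3$, and the bracket in Eq. (32) becomes $1-71/(72S_0)$. This is the known two-loop factor of the quartic double well [20].

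## IV. Summary

We have shown that MQT between self-trapped states of a BJJ does not require a symmetric trap. At integer tilt, the levels of the two wells agree to $O(\Omega e^{-3b/2})$, while their splitting is of order $\Omega e^{-b}$. Equation (27) gives each avoided crossing with relative error $O(\Lambda^{-2})$, uniformly in all parameters. Its limits include the perturbative splitting at large $p$ and the instanton formula with its $1/N$ correction. The $\pi$-oscillation below the critical coupling is stable at all times.

These results concern the two-mode model. We have not evaluated the absolute constants in the error bounds. Equation (27) does not cover levels so close to the barrier top that $\Lambda<C_0\mathcal L^2$.
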